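\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title{Counting Reidemeister Moves by Gains and Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Hass and Nowik on shortest sequences
of Reidemeister moves between two closed 2-braid diagrams of the unknot.
One count yields both the length of such a sequence and the moves it may contain.
\end{abstract}

\section{Introduction}\label{A}

Any two diagrams of a knot are joined by a sequence of Reidemeister moves
\cite{AB,R}. For a fixed knot type, polynomially many moves in the number of
crossings suffice \cite{L}. To prove that a particular sequence is shortest,
one looks for an invariant of diagrams which a single move cannot change by much.

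Hass and Nowik \cite{HN} obtained such an invariant, $I_{lk}$, by smoothing the
crossings one at a time and recording linking numbers. Their main theorem concerns
two unknot diagrams $D_n,E_n$ which differ at one crossing. It states that a
shortest sequence between them has $2n+2$ moves, of which exactly two are RI moves
and the rest are of four specified types. The proof has two stages. First they
find how the linking numbers involved in each move are related, which for matched
RII moves and for RIII moves requires a case analysis. Then they test three
homomorphisms to $\Z$ against the resulting table: one for the length, one for the
RI moves, and one for the four types. The invariant and its variants have since
been applied to other diagrams \cite{HN2,HH1,HH2,SY}, but we know of no other
proof of this theorem.

In this paper we prove the whole theorem without the case analysis and without the
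homomorphisms. We sort the terms by which $I_{lk}$ can change into \emph{gains} and
\emph{losses}, and observe that a move supplies at most one of each. Passing from
$D_n$ to $E_n$ takes $2n+2$ gains of two kinds and $2n$ losses of two kinds. The
length of a shortest sequence is then the number of gains, the RI moves are the
two gains left without a loss, and the four types are the four ways to pair a gain
with a loss. Linking numbers are computed only for closed 2-braids.

The invariant, the diagrams, the sequence of length $2n+2$, and the isotopies used
in Section~\ref{B} are all due to Hass and Nowik. What we add is the count, which
shows that these isotopies are already enough. No result of \cite{HN} is assumed.

\section{The invariant}\label{B}

Knot diagrams are oriented, lie in $S^2$, and are taken up to isotopy. Everything
below holds equally in $\R^2$. An RII move is \emph{matched} if its two strands
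run in the same direction, and \emph{unmatched} otherwise.

Smoothing a diagram $D$ at a crossing $a$, compatibly with the orientation, gives
an oriented two-component link $D^a$. Call its linking number the \emph{label} of
$a$. In the free abelian group with basis $\{X_k,Y_k\}_{k\in\Z}$, put
$$
I_{lk}(D)=\sum_{a\ \mathrm{positive}}X_{lk(D^a)}
          +\sum_{a\ \mathrm{negative}}Y_{lk(D^a)} .
$$
A \emph{term} is a basis element or its negative. We call
$$
X_k \text{ and } -Y_k \ \ \text{\emph{gains}},\qquad\qquad
-X_k \text{ and } Y_k \ \ \text{\emph{losses}}.
$$
The names refer to the writhe, which rises when a positive crossing appears or a
negative one disappears.

We now follow $I_{lk}$ through a Reidemeister move, performed in a disc. A
crossing outside the disc keeps its sign. It also keeps its label, because its
smoothings before and after are related by the same move. So only crossings
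inside the disc matter.

\medskip\noindent
RI: One crossing appears or disappears, so the change is a single term.

\medskip\noindent
RII: Two crossings of opposite signs appear or disappear, so the change is
$\pm(X_j+Y_k)$ for some $j,k$. This is one gain and one loss. If the move is
unmatched, smoothing either crossing turns the other into a kink, and removing
the kink leaves the same pair of disjoint arcs in the disc in both cases. Hence
$j=k$ for an unmatched move.

\medskip\noindent
RIII: Each pair of the three strands crosses once in the disc, with the same sign
before and after the move. Regard the move as a motion of the bottom strand alone,
and smooth the crossing of the upper two. The bottom strand still lies beneath
everything else in the disc, so it can still slide to its new position. Thus the
crossing of the upper two strands keeps its label. Moving the top strand instead
shows the same for the crossing of the lower two. If the third crossing has label
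$j$ before the move and $k$ after it, the change is $X_k-X_j$ or $Y_k-Y_j$. Again
this is one gain and one loss, whatever $j$ and $k$ may be.

\medskip
We have proved the following.

\begin{proposition}\label{moves}
An RI move changes $I_{lk}$ by a single term. An RII or RIII move changes it by
the sum of one gain and one loss. For an unmatched RII move this sum has the form
$\pm(X_k+Y_k)$.
\end{proposition}

\section{Application to closed 2-braids}\label{C}

Let $\sigma$ be the positive generator of the braid group on two strands. For
$n\ge 0$, the diagrams of Hass and Nowik are
$$
D_n=\text{the closure of }\sigma^{-(n+1)}\sigma^{n},\qquad
E_n=\text{the closure of }\sigma^{-n}\sigma^{n+1}.
$$
Cancelling $\sigma^{-1}\sigma$ by an RII move $n$ times reduces either diagram to
one crossing, which an RI move removes. So $2n+2$ moves lead from $D_n$ to $E_n$,
by way of the round circle.

\begin{thm}[Hass and Nowik \cite{HN}]\label{main}
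A shortest sequence of Reidemeister moves from $D_n$ to $E_n$ has length $2n+2$.
Every such sequence contains exactly two RI moves, and each of its other $2n$
moves changes $I_{lk}$ by one of
$$
X_0+Y_1,\qquad -(X_{-1}+Y_0),\qquad X_0-X_{-1},\qquad Y_1-Y_0 .
$$
None of its moves is an unmatched RII move.
\end{thm}

\begin{proof}
Smoothing a crossing of $D_n$ or $E_n$ deletes one letter of the braid word. All
remaining crossings are between different components, so the label is half the
remaining exponent sum. Therefore $I_{lk}(D_n)=(n+1)Y_0+nX_{-1}$ and
$I_{lk}(E_n)=(n+1)X_0+nY_1$, and
\begin{equation}\label{diff}
I_{lk}(E_n)-I_{lk}(D_n)=
\underbrace{(n+1)X_0+(n+1)(-Y_0)}_{2n+2\text{ gains}}
+\underbrace{n(-X_{-1})+nY_1}_{2n\text{ losses}} .
\end{equation}

Take a sequence of $m$ moves from $D_n$ to $E_n$, and list the terms its moves
supply according to Proposition~\ref{moves}, without cancelling any. Their sum is
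(\ref{diff}). Since the $X_k,Y_k$ form a basis, the list consists of the terms
shown in (\ref{diff}) together with some number $p\ge0$ of pairs $t,-t$. Each such
pair contains a gain, and each move supplies at most one gain. Hence
$$
m\ \ge\ 2n+2+p .
$$
With the sequence given above, this shows that the shortest length is $2n+2$.

Suppose that $m=2n+2$. Then $p=0$, so the list is exactly the one shown in
(\ref{diff}), and every move supplies a gain. The $2n$ losses come from $2n$
different moves, which are thus of type RII or RIII. The other two moves supply
a single term each, so they are RI moves. Each of the $2n$ moves pairs a gain,
$X_0$ or $-Y_0$, with a loss, $-X_{-1}$ or $Y_1$. These are the four sums in the
statement. None has the form $\pm(X_k+Y_k)$, so no move is an unmatched RII move.
\end{proof}

\section{Relation to other invariants and bounds}\label{D}

The remarks in this section are not needed for Theorem~\ref{main}.

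Section~\ref{B} used no property of the linking number except isotopy invariance.
It therefore applies to the invariant $I_\phi$ of \cite{HN} in which the label of
$a$ is $\phi(D^a)$, for any invariant $\phi$ of two-component links. By the same
count, the number of moves between diagrams $D$ and $E$ is at least the number of
gains in $I_\phi(E)-I_\phi(D)$ after cancellation, and at least the number of
losses. Bounds of a similar kind, which add up the absolute values of
coefficients, are known for forbidden moves on virtual knots; see Mellor \cite{M},
who builds on work of Sakurai.

Taking $\phi$ to be the oriented link type itself sharpens Theorem~\ref{main}.
Equation (\ref{diff}) then holds with the labels $0,-1,1$ replaced by the unlink
and the negative and positive Hopf links. Since $p=0$ for a shortest sequence, no
other label ever arises. So along any shortest sequence from $D_n$ to $E_n$, every
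crossing of every diagram smooths to the unlink or to a Hopf link.

Hass and Nowik also show that $I_\phi$ has order one, meaning that the change
caused by a move in one disc is unaffected by first making a move in a disjoint
disc. Their reason is visible in Section~\ref{B}: the change depends only on the
signs and labels of the crossings in the first disc, before and after, and a move
in the second disc preserves these.

Finally, our bound never exceeds the total number of crossings of $D$ and $E$.
The quadratic lower bound of \cite{HN2} does need the finer fact, which we have
avoided, that the labels $j,k$ in an RII or RIII move differ by at most one.

\end{document}
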